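\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathtt K}

\title{\bf A short proof of convergence and condensation\\ in the periodic Kingman model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coron and H\'enard proved that, in Kingman's mutation--selection model with a periodic
mutation environment, the fitness distribution approaches an explicit periodic limit, and
that a Perron eigenvalue decides whether condensation occurs. We give a short proof of
their theorem in its full generality. It rests on one elementary inequality between the
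mean fitnesses of two solutions of the recursion, which need not be ordered. The only
outside results used are Perron's theorem and the continuity of the spectral radius. The
argument also gives rates of convergence.
\end{abstract}

\medskip
Kingman's house-of-cards model \cite{Kingman} follows the distribution of fitness in an
infinite population. In each generation, selection reweights this distribution in
proportion to fitness, and mutation replaces a fraction of the population by individuals
whose fitness is drawn from a given law. When mutation is weak enough, a positive share of
the population accumulates at the largest fitness. This is called condensation.

Kingman proved convergence by means of generating functions and completely monotone
sequences. Yuan \cite{Yuan17} found a different proof, based on an order between measures
that the recursion preserves, and later treated random mutation probabilities
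\cite{Yuan22,Yuan20}. H\'enard \cite{Henard} gives an account of this method for the
original model. The way the condensate forms is described in \cite{DM}, and a
continuous-time version of the model is studied in \cite{CG}. Coron and H\'enard \cite{CH}
let the mutation environment vary periodically. Building on Yuan's order, they proved
convergence along each residue class of times and computed the limit. Theirs is the only
proof of the periodic result that we know of.

In this article we give a shorter one. The announced limit is easily checked to solve the
recursion, so the task is to compare two solutions. We do this with a single inequality,
Lemma~\ref{lem:comparison}. Strictly inside the non-condensation phase, it shows at once
that the mean fitnesses converge geometrically. Everywhere else, it traps them between the
means of two explicit periodic solutions, obtained by slightly lowering and slightly
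raising the largest fitness.

\section{Model and main result}

\subsection{Kingman's recursion in a periodic environment}

Fix $k\geq1$, put $\K=\{0,\dots,k-1\}$, and write $[n]\in\K$ for the residue of an integer
$n$ modulo $k$. Every family indexed by $\K$ is extended periodically to $\mathbb Z$. We
are given numbers $\beta_i\in(0,1)$ and probability measures $q_i$ on $[0,1]$, for
$i\in\K$. The measures $\nu_i=\beta_iq_i$ form the \emph{mutation environment}. Starting
from a probability measure $p_0$ on $[0,1]$, the fitness distributions are defined by
\begin{equation}\label{eq:model}
p_{n+1}(dx)=\nu_{n+1}(dx)+\lambda_n\,x\,p_n(dx),
\qquad \lambda_n=\frac{1-\beta_{n+1}}{w_n},
\qquad w_n=\int x\,p_n(dx).
\end{equation}
Let $\eta_0$ and $\eta_{q_i}$ be the largest points of the supports of $p_0$ and $q_i$. As
in \cite{CH}, we assume that
\[
0<\eta_{q_i}\leq\eta_0\qquad\text{for all }i\in\K .
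\]
Each $p_n$ is then a probability measure on $[0,\eta_0]$ with positive mean.

For $0\leq z\leq1/\eta_0$, define the $k\times k$ matrix $A(z)$ by
\begin{equation}\label{eq:A}
A_{ij}(z)=\int\frac{(zx)^{[i-j]}}{1-(zx)^k}\,\nu_j(dx)
=\sum_{\ell\geq0:\ [\ell]=[i-j]}z^\ell\int x^\ell\,\nu_j(dx),\qquad i,j\in\K .
\end{equation}
Let $\rho(A(z))$ be its spectral radius. We set $\rho(A(z))=\infty$ if some entry is
infinite, which can happen only at $z=1/\eta_0$. Put
\[
z_c=\sup\{z\in[0,1/\eta_0]:\rho(A(z))\leq1\},
\]
and let $\mathbf 1$ be the column vector $(1,\dots,1)$. The first statement provides the
parameters of the limit.

\begin{proposition}\label{prop:U}
We have $z_c>0$, the matrix $A(z_c)$ is finite, and there is exactly one pair
$(U,\alpha)\in(0,\infty)^{\K}\times[0,\infty)$ such that
\begin{equation}\label{eq:U}
A(z_c)U+\alpha\mathbf 1=U,\qquad U_0=1 .
\end{equation}
If $\rho(A(1/\eta_0))\geq1$, then $\alpha=0$. Otherwise $\alpha>0$ and $z_c=1/\eta_0$.
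\end{proposition}

\begin{theorem}[Coron and H\'enard {\cite[Theorem 2]{CH}}]\label{thm:main}
For each $i\in\K$, the sequence $(p_{kn+i})_{n\geq0}$ converges weakly on $[0,\eta_0]$ to
\begin{equation}\label{eq:pi}
\pi_i(dx)=\sum_{j=0}^{k-1}\frac{U_{[i-j]}}{U_i}\,
\frac{(z_cx)^j\,\beta_{[i-j]}q_{[i-j]}(dx)}{1-(z_cx)^k}
+\alpha\frac{U_0}{U_i}\,\delta_{\eta_0}(dx).
\end{equation}
Moreover:
\begin{itemize}
\item[$(i)$] \emph{(non-condensation)} If $\rho(A(1/\eta_0))\geq1$, then $\alpha=0$ and
the sequence converges in total variation on $[0,\eta_0]$.
\item[$(ii)$] \emph{(condensation)} If $\rho(A(1/\eta_0))<1$, then $\alpha>0$ and the
sequence converges in total variation on $[0,\xi]$ for every $\xi<\eta_0$.
\end{itemize}
\end{theorem}

The case $k=1$ is Kingman's theorem.

\subsection{Comparison with the earlier proof}

An order gives information only about solutions that start out ordered. For this reason
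the proof in \cite{CH} begins with $p_0=\delta_{\eta_0}$, using three monotonicity
statements quoted from \cite{Henard}. It then expands $p_n$ as a series and reaches a
general $p_0$ in three further cases, according to whether an infinite product vanishes
and whether $p_0$ has an atom at $\eta_0$. A four-term estimate of the series gives the
convergence of the measures, and a separate computation shows that the limit satisfies
\eqref{eq:U}. Below, all initial distributions are treated together, $p_n$ is not
expanded, and there is no unknown limit to identify.

Several ingredients are borrowed, although each is proved here. The matrix $A$, formula
\eqref{eq:pi} and the Perron argument for Proposition~\ref{prop:U} come from \cite{CH}. So
does the device of controlling $k$ mean fitnesses through their product. Truncation at a
level below $\eta_0$ is due to Yuan \cite{Yuan17} and is also used in \cite{Henard,CH};
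equilibria with different largest fitnesses are compared in \cite{Yuan22}. Identity
\eqref{eq:identity}, with the total variation bound that follows from it, is familiar in
the theory of Feynman--Kac flows, where reweighting is called the Boltzmann--Gibbs
transformation; see \cite{DHW}.

Our contribution is a one-sided version of that bound, localized below a given level
(Lemma~\ref{lem:comparison}), and its use against periodic solutions from both sides. The
lemma is a quantitative form of Yuan's monotonicity, which is the case $e_0=0$ of the
inequality \eqref{eq:contraction} in its proof.

\medskip
Section~\ref{sec:proofs} proves Proposition~\ref{prop:U} and Theorem~\ref{thm:main}.
Section~\ref{sec:additional}, which is not needed for the theorem, extracts rates of
convergence from the proof. The appendix states the facts on positive matrices that we
use.

\section{Proofs}\label{sec:proofs}

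In this section fitness values are allowed to exceed $1$. A \emph{trajectory} in an
environment $(\nu_n)$ is a sequence of compactly supported probability measures on
$[0,\infty)$, with positive means, that satisfies \eqref{eq:model}. For a signed measure
$\Delta$, we write $\Delta^+$ for its positive part, $|\Delta|$ for its variation,
$\|\Delta\|$ for the mass of $|\Delta|$, and $x\Delta$ for the measure $x\,\Delta(dx)$.

\subsection{Comparison of two trajectories}

\begin{lemma}\label{lem:comparison}
Let $t>0$, and let $(p_n)$ and $(p'_n)$ be trajectories in environments $(\nu_n)$ and
$(\nu'_n)$. Suppose that, for every $n$, the measure $p'_n$ is carried by $[0,t]$, and
that $\nu_n$ and $\nu'_n$ have the same total mass and the same restriction to $[0,t)$.
Then, with primes marking the quantities attached to $(p'_n)$,
\[
w'_n-w_n\leq t^{n+1}\prod_{\ell=0}^{n-1}\min(\lambda_\ell,\lambda'_\ell)
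\qquad\text{for all }n\geq0 .
\]
\end{lemma}

\begin{proof}
Put $\Delta_n=p_n-p'_n$. Let $D_n$ be the restriction of $\Delta_n^+$ to $[0,t)$, and let
$e_n$ be its mass. Since $\Delta_n$ has total mass zero and is non-negative on
$(t,\infty)$,
\begin{equation}\label{eq:means}
w'_n-w_n=\int(t-x)\,\Delta_n(dx)\leq s_n:=\int(t-x)\,D_n(dx)\leq t\,e_n .
\end{equation}
The equality of masses gives $\lambda_nw_n=\lambda'_nw'_n$, and therefore
\begin{equation}\label{eq:identity}
\lambda_n\,xp_n-\lambda'_n\,xp'_n
=\lambda_n\Big(x\Delta_n+(w'_n-w_n)\frac{xp'_n}{w'_n}\Big)
=\lambda'_n\Big(x\Delta_n+(w'_n-w_n)\frac{xp_n}{w_n}\Big).
\end{equation}
On $[0,t)$, the left-hand side equals $\Delta_{n+1}$, and the two brackets are bounded
above by $xD_n+s_n\,xp'_n/w'_n$ and $xD_n+s_n\,xp_n/w_n$ respectively. Both of these are
non-negative measures of total mass $\int x\,D_n(dx)+s_n=t\,e_n$. Hence
\begin{equation}\label{eq:contraction}
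e_{n+1}\leq t\min(\lambda_n,\lambda'_n)\,e_n .
\end{equation}
Iterating from $e_0\leq1$ and using \eqref{eq:means} proves the lemma.
\end{proof}

\subsection{Periodic trajectories}\label{sec:periodic}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
All moments of $\nu_j$ are positive. So, where they are finite, the power series
\eqref{eq:A} are continuous, strictly increasing, and positive for $z>0$. The largest
entry of each column is the diagonal one, because $zx\leq1$ in \eqref{eq:A}. Thus, if
column $j$ of $A(1/\eta_0)$ has an infinite entry, then
$\rho(A(z))\geq A_{jj}(z)\to\infty$ as $z\uparrow1/\eta_0$. By the appendix,
$z\mapsto\rho(A(z))$ is therefore continuous and strictly increasing from $[0,1/\eta_0]$
to $[0,\infty]$. Its value at $0$ is $\max_i\beta_i<1$. It follows that $z_c>0$ and that
$A(z_c)$ is finite.

If $\rho(A(1/\eta_0))\geq1$, then $\rho(A(z_c))=1$. Multiplying \eqref{eq:U} by a positive
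left eigenvector forces $\alpha=0$, and the only solution $U$ is the normalized Perron
eigenvector. If $\rho(A(1/\eta_0))<1$, then $z_c=1/\eta_0$, and the first equation in
\eqref{eq:U} is equivalent to $U=\alpha\sum_{\ell\geq0}A(z_c)^\ell\mathbf 1$. The
condition $U_0=1$ then determines $\alpha>0$.
\end{proof}

Write $\bar w_n=\int x\,\pi_n(dx)$ and $\bar\lambda_n=(1-\beta_{n+1})/\bar w_n$.

\begin{lemma}\label{lem:periodic}
The periodic sequence $(\pi_n)$ defined by \eqref{eq:pi} is a trajectory carried by
$[0,\eta_0]$, and
\begin{equation}\label{eq:products}
\bar\lambda_n=\frac{z_cU_n}{U_{n+1}},\qquad
\bar\lambda_0\cdots\bar\lambda_{n-1}=\frac{z_c^n}{U_n},\qquad
\prod_{i\in\K}\bar w_i=z_c^{-k}\prod_{i\in\K}(1-\beta_i).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the geometric series in \eqref{eq:pi} gives
\[
U_n\pi_n=\sum_{\ell\geq0}U_{n-\ell}\,(z_cx)^\ell\,\nu_{n-\ell}+\alpha\,\delta_{\eta_0}.
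\]
The right-hand side has mass $(A(z_c)U)_{[n]}+\alpha=U_n$, so $\pi_n$ is a probability
measure. Since $\alpha z_c\eta_0=\alpha$ by Proposition~\ref{prop:U}, separating the term
$\ell=0$ gives $U_{n+1}\pi_{n+1}=U_{n+1}\nu_{n+1}+z_cU_n\,x\pi_n$. Taking masses, we find
$1-\beta_{n+1}=z_cU_n\bar w_n/U_{n+1}$. So $(\pi_n)$ satisfies \eqref{eq:model} and the
first formula in \eqref{eq:products} holds. The other two follow by taking products.
\end{proof}

These two proofs use only that each $\nu_i$ has mass $\beta_i\in(0,1)$, is carried by
$[0,\eta_0]$, and is not concentrated at $0$. For any $t>0$, we may therefore apply them
with $\eta_0$ replaced by $t$, and with $\nu_i$ replaced by its image $\nu_i^{(t)}$ under
$x\mapsto\min(x,t)$. We obtain a periodic trajectory $(\pi^{(t)}_n)$ carried by $[0,t]$,
in an environment that has masses $\beta_i$ and agrees with $(\nu_i)$ on $[0,t)$. We
denote its means by $\bar w^{(t)}_n$, and the counterparts of $z_c$ and $U$ by $z^{(t)}$
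and $U^{(t)}$. By definition, $z^{(t)}\leq1/t$.

\subsection{Convergence of the mean fitnesses and proof of Theorem~\ref{thm:main}}

From now on, $(p_n)$ is the sequence of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:means}
We have $w_n-\bar w_n\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Suppose first that $z_c\eta_0<1$. Lemma~\ref{lem:comparison} with $t=\eta_0$, applied to
the pairs $(p,\pi)$ and $(\pi,p)$, gives $|w_n-\bar w_n|\leq\eta_0(z_c\eta_0)^n/U_n$ by
\eqref{eq:products}. This tends to $0$.

Suppose now that $z_c\eta_0=1$, and fix $0<\xi<\eta_0<\zeta$. Since $\nu^{(\zeta)}=\nu$
and $1/\zeta<z_c$, we have $z^{(\zeta)}=1/\zeta$. Put $m_n=\int x^np_0(dx)$. By
\eqref{eq:model}, $p_n\geq\lambda_0\cdots\lambda_{n-1}\,x^np_0$, so that
$\lambda_0\cdots\lambda_{n-1}\leq1/m_n$. Apply Lemma~\ref{lem:comparison} to the pair
$(p,\pi^{(\xi)})$ with $t=\xi$, and to the pair $(\pi^{(\zeta)},p)$ with $t=\eta_0$. This
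gives
\begin{equation}\label{eq:sandwich}
\bar w^{(\xi)}_n-\frac{\xi^{n+1}}{m_n}\;\leq\;w_n\;\leq\;
\bar w^{(\zeta)}_n+\frac{\eta_0^{n+1}}{\zeta^n\,U^{(\zeta)}_n}.
\end{equation}
Both error terms tend to $0$. For the first one, note that $m_n\geq y^np_0([y,\eta_0])$
and $p_0([y,\eta_0])>0$ for any $y\in(\xi,\eta_0)$.

The same two comparisons apply with $\pi$ in place of $p$, and with
$\bar\lambda_0\cdots\bar\lambda_{n-1}=\eta_0^{-n}/U_n$ in place of $1/m_n$. The error
terms again tend to $0$, so by periodicity
\[
\bar w^{(\xi)}_i\leq\bar w_i\leq\bar w^{(\zeta)}_i\qquad\text{for all }i\in\K .
\]
The $k$ ratios $\bar w^{(\zeta)}_i/\bar w^{(\xi)}_i$ are thus at least $1$. By
\eqref{eq:products}, their product is $(z^{(\xi)}/z^{(\zeta)})^k\leq(\zeta/\xi)^k$. Each
of them is therefore at most $(\zeta/\xi)^k$, and since $\bar w_i^{(\xi)}\leq1$,
\begin{equation}\label{eq:width}
\bar w^{(\zeta)}_i-\bar w^{(\xi)}_i\leq(\zeta/\xi)^k-1 .
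\end{equation}
The last three displays give $\limsup_n|w_n-\bar w_n|\leq(\zeta/\xi)^k-1$. Let
$\xi\uparrow\eta_0$ and $\zeta\downarrow\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about $\alpha$ are part of Proposition~\ref{prop:U}. For $0\leq\xi\leq\eta_0$,
put $d_n(\xi)=|p_n-\pi_n|([0,\xi])$. When $p'=\pi$, the left-hand side of
\eqref{eq:identity} is $p_{n+1}-\pi_{n+1}$, and the last expression there gives
\[
U_{n+1}\,d_{n+1}(\xi)\leq z_c\xi\;U_n\,d_n(\xi)+z_cU_n\,|w_n-\bar w_n| .
\]
By Proposition~\ref{prop:means}, the finite number $L=\limsup_nU_nd_n(\xi)$ satisfies
$L\leq z_c\xi L$. Hence
\begin{equation}\label{eq:local}
d_n(\xi)\to0\qquad\text{whenever }z_c\xi<1 .
\end{equation}
This covers every $\xi<\eta_0$, which proves $(ii)$.

For weak convergence, let $f$ be continuous on $[0,\eta_0]$. As $p_n-\pi_n$ has mass zero,
we may assume that $f(\eta_0)=0$. Then \eqref{eq:local} gives
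$\limsup_n|\int f\,d(p_n-\pi_n)|\leq2\sup_{[\xi,\eta_0]}|f|$ for every $\xi<\eta_0$, and
this bound tends to $0$ as $\xi\uparrow\eta_0$.

It remains to prove $(i)$, where $\alpha=0$. If $z_c\eta_0<1$, take $\xi=\eta_0$ in
\eqref{eq:local}. If $z_c\eta_0=1$, then no $\nu_j$ has an atom at $\eta_0$, since
$A(z_c)$ is finite. So no $\pi_i$ has one either. We conclude by letting $n\to\infty$ and
then $\xi\uparrow\eta_0$ in
\[
\|p_n-\pi_n\|=2(\pi_n-p_n)^+([0,\eta_0])
\leq2\,d_n(\xi)+2\max_{i\in\K}\pi_i((\xi,\eta_0]).\qedhere
\]
\end{proof}

\section{Some additional results}\label{sec:additional}

The estimates above hold at each finite time, so they bound the speed of convergence.
Recall that $m_n=\int x^np_0(dx)$.

\begin{proposition}
\begin{itemize}
\item[$(i)$] If $z_c\eta_0<1$, then
$\|p_n-\pi_n\|\leq(z_c\eta_0)^n\,\|p_0-\pi_0\|/U_n$ for all $n\geq0$.
\item[$(ii)$] If $z_c\eta_0=1$, then $w_n-\bar w_n=O(\varepsilon_n)$, where
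$\varepsilon_n=\frac1n\log(n\eta_0^n/m_n)$ tends to $0$.
\end{itemize}
\end{proposition}

For example, suppose that $p_0([\eta_0-h,\eta_0])\geq ch^a$ for some $c>0$, $a\geq0$ and
all small $h$. Taking $h=\eta_0/n$ shows that $\varepsilon_n=O((\log n)/n)$. In case
$(i)$, it is noted in \cite{CH} that generating functions would also give a rate.

\begin{proof}
$(i)$ With $\Delta_n=p_n-\pi_n$, we have
$|\bar w_n-w_n|\leq\int(\eta_0-x)\,|\Delta_n|(dx)$. The last expression in
\eqref{eq:identity} then gives $\|\Delta_{n+1}\|\leq\bar\lambda_n\eta_0\|\Delta_n\|$, and
\eqref{eq:products} concludes.

$(ii)$ We have $m_n\leq\eta_0^n$ and $m_n^{1/n}\to\eta_0$, so
$(\log n)/n\leq\varepsilon_n\to0$. Take $\xi=\eta_0e^{-\varepsilon_n}$ and
$\zeta=\eta_0e^{\varepsilon_n}$, with $n\geq2$ large enough that $\zeta\leq2\eta_0$. Then
$\xi^n/m_n=1/n$ and $(\eta_0/\zeta)^n\leq1/n$. Equation \eqref{eq:U} for $U^{(\zeta)}$
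gives $U_i^{(\zeta)}\geq A_{i0}(1/\zeta)\geq A_{i0}(1/(2\eta_0))>0$. So both error terms
in \eqref{eq:sandwich} are $O(1/n)$, while the right-hand side of \eqref{eq:width} is
$e^{2k\varepsilon_n}-1=O(\varepsilon_n)$.
\end{proof}

\appendix
\section{Appendix}

We use two classical facts; see \cite[Appendix D and Section 8.2]{HJ}.
\begin{enumerate}
\item The spectral radius $\rho(M)$ of a square matrix $M$ is a continuous function of its
entries.
\item (Perron's theorem.) If all entries of $M$ are positive, then $\rho(M)$ is an
eigenvalue of $M$. Its right eigenspace and its left eigenspace are each spanned by one
vector with positive coordinates.
\end{enumerate}
Let $M$ have positive entries, and let $R$ be a positive vector with $MR=\rho(M)R$. The
$j$-th coordinate of this equation shows that $\rho(M)\geq M_{jj}$. If $M'>M$ entrywise
and $L'$ is a positive row vector with $L'M'=\rho(M')L'$, then
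$\rho(M)\,L'R=L'MR<L'M'R=\rho(M')\,L'R$, so that $\rho(M)<\rho(M')$.

\end{document}
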